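\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\re}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dH}{\,\mathrm d\mathcal H^1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[Topology in place of convexity]{On the maximum of the torsion function in the plane: topology in place of convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(\Om)$ and $T(\Om)$ be the maximum and the integral of the torsion function of a bounded open set $\Om\subset\re^2$. The ratio $T(\Om)/(M(\Om)|\Om|)$ is known to be at most $2/3$ for convex sets, and can be arbitrarily close to $1$ in general. We prove that the bound $2/3$ holds for all sets with at most one hole, that it fails with two holes, and that with $k$ holes the best bound differs from $1$ by a quantity of order $k^{-1/3}$. The main step is a new estimate for $-\Delta u=f(u)$: with at most one hole, the gradient bound of Payne and Stakgold for convex sets holds in the mean on every regular level line. It also gives the sharp bound $2/\pi$ for the mean-to-max ratio of the first eigenfunction of a simply connected domain. Finally, we prove that every maximizer of $M(\Om)\lambda_1(\Om)$ among plane convex sets is a polygon.
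\end{abstract}

\maketitle

\section{Introduction}

A basic question about the torsion function $u_\Om$ and the first Dirichlet eigenfunction $\varphi_\Om$ of a domain $\Om$ is how flat they can be. Henrot, Lucardesi and Philippin \cite{HLP} studied the scale invariant functionals
$$
F(\Om):=\frac{T(\Om)}{M(\Om)|\Om|}\,,\qquad G(\Om):=M(\Om)\lambda_1(\Om)\,,
$$
where $T(\Om)=\int_\Om u_\Om$, $M(\Om)=\|u_\Om\|_\infty$, and $\lambda_1(\Om)$ is the first Dirichlet eigenvalue. The counterpart of $F$ for the eigenfunction is the efficiency
$$
E(\Om):=\frac{\int_\Om\varphi_\Om\dx}{|\Om|\,\|\varphi_\Om\|_\infty}
$$
of Payne and Stakgold \cite{PS}. For convex sets one has
\begin{equation}\label{classical}
F(\Om)\le\frac23\,,\qquad E(\Om)\le\frac2\pi\,,
\end{equation}
see \cite{HLP,PS,Sp}. Both inequalities come from one pointwise estimate \cite{Pa,PS}: in a convex set, a positive solution of $-\Delta u=f(u)$ with zero boundary values and maximum $M$ satisfies
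\begin{equation}\label{payne}
|\nabla u|\le\rho(u)\,,\qquad \rho(t):=\Big(2\int_t^Mf(s)\ds\Big)^{1/2}.
\end{equation}

Without convexity \eqref{payne} is false, since the gradient is unbounded at a re-entrant corner. Moreover, it is shown in \cite{HLP}, by means of the perforated domains of \cite{CM}, that the supremum of $F$ over all open sets is $1$. This leaves the question of the natural class of sets for bounds such as \eqref{classical}; it is mentioned for $E$ in \cite{DP}. Van den Berg and Bucur \cite{BB} proved that $G\ge1+\eta$ on simply connected plane sets, for some $\eta>0$. With P\'olya's inequality $FG\le1$, this keeps $F$ away from $1$ in that class. To our knowledge the sharp bounds were not known. Related results for the $p$-Laplacian are in \cite{BrB}.

We show that in the plane the relevant condition is topological. In Section 2 we prove our main result, Theorem \ref{main}: if $\Om$ has at most one hole and $f$ is positive and nondecreasing, then
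$$
\frac1{\mathcal H^1(\{u=t\})}\int_{\{u=t\}}|\nabla u|\dH\le\rho(t)\qquad\text{for every regular value }t\in(0,M).
$$
In Section 3 we deduce that both inequalities \eqref{classical} hold for all such sets, and that both are sharp among simply connected ones. Denoting by $F_k$ the supremum of $F$ over the sets with at most $k$ holes, we prove
$$
F_0=F_1=\frac23<F_2\,,\qquad c\,k^{-1/3}\le1-F_k\le C\,k^{-1/3}\quad(k\ge1).
$$

Two conjectures on plane convex sets are stated in \cite{HLP}. A proof of the first, $F\ge1/3$, has recently been given by Deng \cite{De}. The second says that the equilateral triangle maximizes $G$. We do not settle it, but in Section 4 we prove that every maximizer is a polygon.

\subsection{Notations}
All sets $\Om$ are nonempty bounded open subsets of $\re^2$, which we also identify with $\mathbb C$. A \emph{hole} of $\Om$ is a bounded connected component of $\re^2\setminus\Om$, and $\mathcal A_k$ is the class of sets with at most $k$ holes. Thus $F_k=\sup_{\mathcal A_k}F$, and $\mathcal A_0$ contains the simply connected domains. We write $a^+=\max\{a,0\}$, $u_{,i}=\partial u/\partial x_i$, and $\mathcal H^1$ for length. The letters $c,C$ denote positive constants which may change from line to line.

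\subsection{First properties}\label{first}
The functions $u_\Om,\varphi_\Om\in H^1_0(\Om)$ solve $-\Delta u_\Om=1$ and $-\Delta\varphi_\Om=\lambda_1(\Om)\varphi_\Om$. When dealing with $\varphi_\Om$ we take $\Om$ connected and $\varphi_\Om>0$. We treat the two problems together by considering $u\in C^2(\Om)\cap C(\overline\Om)$ with
\begin{equation}\label{pde}
-\Delta u=f(u)\ \text{ and }\ u>0\ \text{ in }\Om\,,\qquad u=0\ \text{ on }\partial\Om\,,
\end{equation}
where, throughout the paper, $f\in C^2(0,\infty)$ is \emph{positive and nondecreasing}.

For $\Om\in\mathcal A_k$, continuity of $u_\Om$ and $\varphi_\Om$ up to the boundary is no restriction. The holes reduced to a point can be filled without changing $H^1_0(\Om)$ or $|\Om|$. After that, every boundary point belongs to a nondegenerate continuum in the complement, and is therefore regular for the Dirichlet problem \cite{Ra}.

Let $u$ solve \eqref{pde}; then $u\in C^3(\Om)$. We put $M=\max u$ and define $\rho$ by \eqref{payne}, so that $\rho'=-f/\rho$. We also put $\Om_t=\{u>t\}$, $\Gamma_t=\{u=t\}$, $p=|\nabla u|$ and, where $p>0$,
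$$
\nu=\frac{\nabla u}p\,,\qquad\kappa=-\dive\nu=-\frac{u_{,22}u_{,1}^2-2u_{,12}u_{,1}u_{,2}+u_{,11}u_{,2}^2}{p^3}\,.
$$
Thus $\nu$ points into $\Om_t$, and $\kappa$ is the curvature of $\Gamma_t$, nonnegative if $\Om_t$ is convex. The product $\kappa p$ is locally bounded in $\Om$, and the equation reads
\begin{equation}\label{normal}
\nu\cdot\nabla p=\kappa p-f(u)\,.
\end{equation}
By Sard's theorem, almost every $t\in(0,M)$ is a regular value.

\begin{lemma}\label{crit}
The set $\{p=0\}$ has measure zero, and $\log p\in L^1_{\rm loc}(\Om)$.
\end{lemma}

\begin{proof}
Since $\Delta u<0$, each point has a square neighborhood in which one of $u_{,11},u_{,22}$, say the first, is at most $-c$. On every horizontal segment of this square, $u_{,1}$ decreases with slope at most $-c$. Both claims follow from $p\ge|u_{,1}|$ and Fubini's theorem.
\end{proof}

\begin{lemma}\label{top}
Let $\Om\in\mathcal A_k$, and let $u\in C^2(\Om)\cap C(\overline\Om)$ satisfy $\Delta u<0$ in $\Om$ and $u\le0$ on $\partial\Om$. If $t\in(0,\max u)$ is a regular value, then $\Om_t\in\mathcal A_k$ and
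$$
\int_{\Gamma_t}\kappa\dH\ge2\pi(1-k)\,.
$$
\end{lemma}

\begin{proof}
A hole $K$ of $\Om_t$ is a compact region with $C^2$ boundary, on which $u=t$. If $K\subset\Om$, then $u\le t$ in $K$, so $u$ has an interior minimum, against $\Delta u<0$. Hence $K$ meets $\re^2\setminus\Om$, and so it contains a hole of $\Om$. This proves $\Om_t\in\mathcal A_k$. By the Gauss--Bonnet formula, $\frac1{2\pi}\int_{\Gamma_t}\kappa$ is the number of components of $\Om_t$ minus the number of its holes.
\end{proof}

Estimate \eqref{payne} says that the function
$$
P:=p^2-\rho(u)^2
$$
is nonpositive in convex sets. The next identity is a form of the classical equation satisfied by $P$ in two dimensions, see \cite{Sp}; compare also \cite{AM}.

\begin{lemma}\label{divfree}
In $\{p>0\}$, the field $V:=\nabla P/(2p^2)$ satisfies $\dive V=0$ and $V\cdot\nu=\kappa$.
\end{lemma}

\begin{proof}
We have
$$
\tfrac12\nabla P=D^2u\,\nabla u-\Delta u\,\nabla u=\big(u_{,12}u_{,2}-u_{,22}u_{,1}\,,\ u_{,12}u_{,1}-u_{,11}u_{,2}\big).
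$$
This gives $V\cdot\nu=\kappa$. It also gives $V=(-\theta_{,2},\theta_{,1})$, where $\theta$ is a local determination of the argument of $\nabla u$.
\end{proof}

\section{Bounds for the gradient}

\subsection{The upper bound on level lines}

\begin{theorem}\label{main}
Let $\Om\in\mathcal A_k$ and let $u$ solve \eqref{pde}. For every regular value $t\in(0,M)$,
\begin{equation}\label{mean}
\int_{\Gamma_t}\big(\rho(t)-|\nabla u|\big)\dH\ \ge\ \frac{2\pi(1-k)}{\rho(t)}\int_t^M\rho(s)\ds\,.
\end{equation}
In particular, if $k\le1$, the mean value of $|\nabla u|$ on $\Gamma_t$ is at most $\rho(t)$.
\end{theorem}

The idea of using the total curvature of a family of curves goes back to the method of interior parallels \cite{Ma,Po}; for level lines of solutions of capacity problems see \cite{Al}. Here the total curvature is enough to handle the region $\{P\le0\}$. The region $\{P>0\}$, where \eqref{payne} fails, produces an error term. This region contains no critical point, and this allows us to show that the error has the favorable sign. We set
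$$
\beta(t):=\frac{f(t)}{\rho(t)^2}\,,\qquad\text{so that}\qquad\beta'=\frac{f'}{\rho^2}+2\beta^2\ge2\beta^2\quad\text{in }(0,M).
$$

\begin{lemma}\label{key}
Let $t\in(0,M)$ be a regular value, and let $\gamma:=(1-\rho(u)/p)^+$. Then
$$
\int_{\Gamma_t}\big(\gamma\kappa+\beta(t)\gamma^2p\big)\dH\le0\,.
$$
\end{lemma}

\begin{proof}
For $\e>0$ define
$$
\Psi(s):=1-\frac{\rho(t)}{\sqrt{s+\rho(t)^2}}\quad(s\ge0)\,,\qquad\psi:=\big(\Psi(P^+)-\e\big)^+\quad\text{on }\overline{\Om_t}\,.
$$
On $\Gamma_t$ we have $\psi=(\gamma-\e)^+$. On the compact support of $\psi$ the function $P$ is positive, hence $p>0$ and $u<M$ there. Therefore
$$
Y:=\psi V+\beta(u)\psi^2\nabla u\,,
$$
extended by zero, is a Lipschitz field on $\overline{\Om_t}$. Write $\Psi'=\Psi'(P)$, $\beta=\beta(u)$, $f=f(u)$. By Lemma \ref{divfree}, in $\{\psi>0\}$ we have
\begin{align*}
\dive Y&=\frac{\Psi'}{2p^2}|\nabla P|^2+2\beta\psi\Psi'\,\nabla P\cdot\nabla u+\psi^2(\beta'p^2-\beta f)\\
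&=\frac{\Psi'}{2p^2}\big|\nabla P+2\beta\psi p^2\nabla u\big|^2+\psi^2\big(\beta'p^2-\beta f-2\beta^2\Psi'p^4\big).
\end{align*}
Since $P>0$, we have $\beta f=\beta^2\rho(u)^2\le\beta^2p^2$. Since $u\ge t$, we have $p^2\le P+\rho(t)^2$, and so
$$
2\Psi'p^2=\frac{\rho(t)\,p^2}{(P+\rho(t)^2)^{3/2}}\le1\,.
$$
Hence $\dive Y\ge\psi^2p^2(\beta'-2\beta^2)\ge0$. The outer normal of $\Om_t$ is $-\nu$, so the divergence theorem gives
$$
0\ge\int_{\Gamma_t}Y\cdot\nu\dH=\int_{\Gamma_t}\big(\psi\kappa+\beta(t)\psi^2p\big)\dH\,.
$$
Now let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the $C^1$ function
$$
h(\sigma):=\log\sigma\quad(0<\sigma\le1)\,,\qquad h(\sigma):=1-\frac1\sigma\quad(\sigma\ge1)\,.
$$
It satisfies $1-1/\sigma\le h(\sigma)<1$ and $0<\sigma h'(\sigma)\le1$. In $\{0<u<M\}$ put
$$
\sigma:=\frac p{\rho(u)}\,,\qquad X:=h(\sigma)\rho(u)\nabla u\,,
$$
with $X=0$ where $p=0$. Where $p>0$, equation \eqref{normal} and $\rho'=-f/\rho$ give
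$$
\nabla u\cdot\nabla\sigma=\sigma\big(\kappa p+(\sigma^2-1)f\big)\,,\qquad\dive\big(\rho(u)\nabla u\big)=-(1+\sigma^2)f\rho\,.
$$
Therefore
$$
\dive X=\rho\,\sigma h'(\sigma)\,\kappa p+\rho f\big[(\sigma^2-1)\sigma h'(\sigma)-(1+\sigma^2)h(\sigma)\big].
$$
If $\sigma=e^{-s}\le1$, then $\gamma=0$, $\sigma h'=1$, and the bracket equals $(1+\sigma^2)(s-\tanh s)\ge0$. If $\sigma\ge1$, then $\sigma h'=1-\gamma$, and the bracket equals $-(\sigma-1)^2=-\gamma^2p^2/\rho^2$. In both cases
\begin{equation}\label{divX}
\dive X\ge\rho(u)\,p\,\big(\kappa-\gamma\kappa-\beta(u)\gamma^2p\big)\,.
\end{equation}

For a regular value $s$ let $J(s):=\int_{\Gamma_s}X\cdot\nu\dH$. Fix a regular value $t'\in(t,M)$. The divergence theorem applies to $X$ in $\{t<u<t'\}$. Indeed, replacing $p$ by $\sqrt{p^2+\e^2}$ in the definition of $\sigma$, we get $C^1$ fields whose derivatives on this set are bounded by $C(1+|\log p|)$, uniformly in $\e\in(0,1)$. By Lemma \ref{crit} we can let $\e\to0$.

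The right-hand side of \eqref{divX} is bounded on the same set. The coarea formula and Lemmas \ref{crit}, \ref{top} and \ref{key} now give
\begin{align*}
J(t')-J(t)&\ge\int_t^{t'}\rho(s)\int_{\Gamma_s}\big(\kappa-\gamma\kappa-\beta(s)\gamma^2p\big)\dH\ds\\
&\ge2\pi(1-k)\int_t^{t'}\rho(s)\ds\,.
\end{align*}
Since $h<1$,
$$
J(t')\le\rho(t')\int_{\Gamma_{t'}}p\dH=\rho(t')\int_{\Om_{t'}}f(u)\dx\,,
$$
and the last quantity tends to $0$ as $t'\to M$. Since $h(\sigma)\ge1-1/\sigma$, we also have $J(t)\ge\rho(t)\int_{\Gamma_t}(p-\rho(t))\dH$. This proves \eqref{mean}.
\end{proof}

\subsection{Comparison with the strip}
As $(\rho^2-p^2)/p\ge2(\rho-p)$, Theorem \ref{main} implies that, for every regular value $t$,
\begin{equation}\label{Pmean}
\int_{\Gamma_t}\frac{\rho(t)^2-p^2}{p}\dH\ge\frac{4\pi(1-k)}{\rho(t)}\int_t^M\rho(s)\ds\,.
\end{equation}
In the next statement, $\bar\psi$ is the mean value of $\psi(u)$ for the one-dimensional solution with the same maximum.

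\begin{corollary}\label{strip}
Let $\Om\in\mathcal A_1$ and let $u$ solve \eqref{pde}. Let $\psi\ge0$ be continuous on $[0,M]$, with $\psi/f$ nondecreasing on $(0,M]$. Then
$$
\frac1{|\Om|}\int_\Om\psi(u)\dx\le\bar\psi:=\Big(\int_0^M\frac{\mathrm dt}{\rho(t)}\Big)^{-1}\int_0^M\frac{\psi(t)}{\rho(t)}\dt\,.
$$
\end{corollary}

\begin{proof}
Let
$$
\xi(t):=\frac1{\rho(t)}\int_t^M\frac{\psi(s)-\bar\psi}{\rho(s)}\ds\,.
$$
Then $\xi(0)=0$ and $\psi-\bar\psi=f\xi-\rho^2\xi'$. The measure $(f/\rho)\ds$ gives mass $\rho(t)$ to $(t,M)$, and $\xi(t)$ is the corresponding average over $(t,M)$ of the nondecreasing function $(\psi-\bar\psi)/f$. So $\xi$ is bounded and $\xi'\ge0$. By the coarea formula,
$$
\int_\Om\xi'(u)p^2\dx=\int_0^M\xi'(t)\int_{\Om_t}f(u)\dx\dt=\int_\Om f(u)\xi(u)\dx\,.
$$
Hence $\int_\Om(\psi(u)-\bar\psi)\dx=\int_\Om\xi'(u)(p^2-\rho(u)^2)\dx$. This is nonpositive by the coarea formula and \eqref{Pmean}.
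\end{proof}

\section{Bounds for the functionals $F$ and $E$}

\subsection{The upper bound for sets with at most one hole}

\begin{theorem}\label{thmF}
For every $\Om\in\mathcal A_k$,
\begin{equation}\label{Fk}
F(\Om)\le\frac23+\frac{4\pi(k-1)}9\,\frac{M(\Om)}{|\Om|}\,.
\end{equation}
In particular $F_0=F_1=2/3$. If $\Om\in\mathcal A_k$ is smooth, then also
\begin{equation}\label{bonn}
|\Om|\le\sqrt{2M(\Om)}\;\mathcal H^1(\partial\Om)+\frac{4\pi(k-1)}3M(\Om)\,.
\end{equation}
Finally, if $\Om\in\mathcal A_1$, then $|\{u_\Om>t\}|\le|\Om|\sqrt{1-t/M(\Om)}$ for $0\le t\le M(\Om)$.
\end{theorem}

\begin{proof}
For $f=1$ we have $\rho(t)^2=2(M-t)$ and $\rho(t)^{-1}\int_t^M\rho=\frac23(M-t)$. Integrate \eqref{Pmean} over $(0,M)$ and use $\int_\Om p^2\dx=T(\Om)$. The result is
$$
2M|\Om|-3T(\Om)\ge\frac{4\pi(1-k)}3M^2,
$$
which is \eqref{Fk}. Long rectangles give $F_0\ge2/3$, see \cite{HLP}.

If $\Om$ is smooth, then $p>0$ on $\partial\Om$ by Hopf's lemma, so we may let $t\to0$ in \eqref{mean}. As $\int_{\partial\Om}p\dH=|\Om|$, we get \eqref{bonn}. The last claim follows from Corollary \ref{strip}, with nondecreasing functions $\psi$ approximating the indicator of $(t,M]$.
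\end{proof}

\begin{theorem}\label{thmE}
Every connected $\Om\in\mathcal A_1$ satisfies $E(\Om)\le2/\pi$. The supremum of $E$ over simply connected domains is equal to $2/\pi$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{strip} with $f(t)=\lambda_1(\Om)t$ and $\psi(t)=t$. Then $\rho^2=\lambda_1(\Om)(M^2-t^2)$ and $\bar\psi=2M/\pi$, which proves the inequality.

Rectangles only give $E=4/\pi^2$, so we widen them slightly near their ends. For $w\in C([-1,1])$, let $\phi>0$ be the first Dirichlet eigenfunction of $-\mathrm d^2/\mathrm ds^2-2w$ on $(-1,1)$, with $\max\phi=1$. The mean value $\bar\phi$ of $\phi$ can be made arbitrarily close to $1$. To see this, take a smooth concave $\phi$ which vanishes at $\pm1$, is affine near $\pm1$, and equals $1$ on most of the interval, and put $w=-\phi''/(2\phi)$. By uniform approximation, we can then take $w$ to be a real polynomial.

Let $W'=w$. For small $\e$, the map $\Phi(z)=z+\e W(\e z)$ is conformal on $Q=(-1/\e,1/\e)\times(-\pi/2,\pi/2)$, because $\operatorname{Re}\Phi'>0$ there. With $z=x+iy$, we have
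$$
|\Phi'|^2=1+2\e^2w(\e x)+O(\e^4)\,,\qquad\lambda:=\lambda_1(\Phi(Q))=1+O(\e^2)\,.
$$
The positive function $v=\varphi_{\Phi(Q)}\circ\Phi$ solves $-\Delta v=\lambda|\Phi'|^2v$. So it is the Dirichlet ground state in $Q$ of $L+q_\e$, where $L=-\Delta-2\e^2w(\e x)$ and $\|q_\e\|_\infty=O(\e^4)$.

By separation of variables, $L$ has ground state $v_0=\phi(\e x)\cos y$ and spectral gap at least $c\e^2$. Hence the lowest eigenvalues differ by $O(\e^4)$ and, after normalizing $v$,
$$
\|v-v_0\|_2\le C\e^2\|v_0\|_2\le C\e^{3/2}.
$$
The two equations then give $\|(1-\Delta)(v-v_0)\|_2\le C\e^{3/2}$. The Dirichlet kernel of $(1-\Delta)^{-1}$ is dominated by that of the whole plane, which is square integrable. So $\|v-v_0\|_\infty\le C\e^{3/2}$, and $E(\Phi(Q))\to2\bar\phi/\pi$.
\end{proof}

\subsection{Sets with two holes}
The restriction on the number of holes in the bound $F\le2/3$ cannot be relaxed.

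\begin{theorem}\label{two}
$F_2>2/3$.
\end{theorem}

We place two long rings side by side and open a small window in their common wall. This raises the torsion function without adding area. A dent in each of the opposite walls cancels the increase, and removes some area.

\begin{proof}
\emph{Step 1: two straight strips.} Let
$$
\Sigma=\re\times(0,2)\,,\qquad S=\{|y|<2\}\setminus\{y=0,\ |x|\ge\e\}\,,\qquad u_0=|y|-\frac{y^2}2\,.
$$
Write the bounded torsion function of $S$ as $u_0+v$. The function $H=\operatorname{Re}\sqrt{\e^2-z^2}$ is harmonic in $S$, vanishes on the two slits, and satisfies $y^2\le H^2\le y^2+\e^2$. Comparing $u_0+v$ with $H-y^2/2$, we find
$$
H-|y|-\frac{\e^2}4\le v\le H-|y|\le\min\Big\{\e,\frac{\e^2}{2|y|}\Big\}.
$$
Thus, for $\e\le1$, the function $b(x):=v(x,0)\ge0$ is supported in $[-\e,\e]$, is at least $\e/2$ for $|x|\le\e/2$, and has integral $\alpha\le2\e^2$. In $\Sigma$, the function $v$ is positive and harmonic.

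Let $\tilde v$ be the bounded harmonic function in $S$ which equals $b(x)$ for $|y|=2$ and vanishes on the slits. By the maximum principle, $\tilde v(x,y)\ge v(x,2-y)$ in $\Sigma$. Comparison with the Poisson integral in $\{|y|<2\}$ gives $\tilde v(x,0)\le C\alpha$. The horizontal integrals of $v$ and $\tilde v$ are affine in $y\in[0,2]$, so
$$
\int_\Sigma v=\alpha\,,\qquad\int_\Sigma\tilde v\le\alpha(1+C\e)\,.
$$
Comparison in a half disk of radius $\e/2$ provides an absolute constant $c_0\in(0,\frac1{16})$ such that $\tilde v\ge\e/4$ on the rectangle
$$
B=\{|x|<c_0\e,\ 0<2-y<c_0\e\}\,.
$$

Put $\delta=c_0^2/9$ and $w=v-(1+\delta)\tilde v$. Then $-\Delta(u_0+w)=1$ in $S$ and $u_0+w\le0$ on $\partial S$. We claim that, for small $\e$,
\begin{equation}\label{model}
\int_\Sigma w\ge-3\delta\e^2,\qquad u_0+w\le-\frac\e8\ \text{ in }B\,,\qquad u_0+w\le\frac12\ \text{ in }S\,.
\end{equation}
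The first two inequalities follow from the estimates above. For the third, by symmetry we may work in $\Sigma$. Harnack's inequality gives $|\nabla\log v|\le4$ for $|y-1|\le\frac12$. So, for $|y-1|\le\delta/16$, we have $v(x,y)\le(1+\delta)v(x,2-y)$, and hence $w\le0$. For the other values of $y$ we have $u_0+w\le\frac12-\delta^2/512+\e$. This proves \eqref{model}, and we now fix $\e$.

\emph{Step 2: closing the strips.} Take a smooth closed convex curve in $\{y\ge0\}$ containing $[-1,1]\times\{0\}$. Dilate it by a large factor $R$ and translate it by $(0,1)$. Let $N$ be the open $1$-neighborhood of the resulting curve; it contains $(-R,R)\times(0,2)$. The union $D$ of $N$, of its mirror image in $\{y=0\}$, and of the window $(-\e,\e)\times\{0\}$ has two holes, and $|D|=O(R)$.

In $N$ we use as coordinates the arc length $s$ on the curve and the inward signed distance $r\in(-1,1)$. The area element is $(1-Kr)\,\mathrm dr\ds$, where the curvature $K(s)$ satisfies $K^{(j)}=O(R^{-1-j})$. For
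$$
U_0:=(1-r^2)\Big(\frac12+\frac{Kr}6\Big)
$$
we have $\Delta U_0=\partial_r^2U_0-K\partial_rU_0+O(R^{-2})$, and therefore
$$
-\Delta U_0=1+O(R^{-2})\,,\qquad U_0\le\frac12+O(R^{-2})\,,\qquad\int_N\Big(U_0-\frac13\Big)=O(R^{-1})\,.
$$
On $(-R,R)\times(0,2)$ we have $U_0=u_0$. Let $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$. Define $U=u_0+\zeta(x/R)w$ on this rectangle and $U=U_0$ in the rest of $N$, and extend $U$ evenly to $D$. As $|x|\to\infty$, $w$ and $\nabla w$ decay exponentially. Hence $U\le0$ on $\partial D$ and, by \eqref{model},
$$
-\Delta U=1+O(R^{-2})\,,\qquad U\le\frac12+O(R^{-2})\,,\qquad\int_D\Big(U-\frac13\Big)\ge-6\delta\e^2-\frac CR\,.
$$

The same construction with $v$ in place of $w$ gives a barrier which shows that $M(D)\le C$. So the solution of $-\Delta\hat U=1$ in $D$ with the boundary values of $U$ satisfies $|\hat U-U|\le CR^{-2}$. Choose a regular value $t\in(0,R^{-2})$ of $\hat U$, and put $u=\hat U-t$ and $\Om=\{u>0\}$. Then $u$ is the torsion function of $\Om$, and $\Om\in\mathcal A_2$ by Lemma \ref{top}. For large $R$, the set $D\setminus\Om$ contains $B$ and its mirror image, whose total area is $4c_0^2\e^2$. Consequently
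\begin{align*}
T(\Om)-\frac{|\Om|}3&=\int_D\Big(u-\frac13\Big)+\int_{D\setminus\Om}\Big(\frac13-u\Big)\\
&\ge-6\delta\e^2+\frac43c_0^2\e^2-\frac CR=\frac23c_0^2\e^2-\frac CR\,.
\end{align*}
On the other hand, $\frac23M(\Om)|\Om|\le\frac13|\Om|+C/R$. Hence $F(\Om)>2/3$ for large $R$.
\end{proof}

\subsection{Sets with many holes}
The following result gives the order of the number of holes needed to approach the supremum $1$ found in \cite{HLP}.

\begin{theorem}\label{many}
There are absolute constants $c,C>0$ such that
$$
c\,k^{-1/3}\le1-F_k\le C\,k^{-1/3}\qquad\text{for all }k\ge1\,.
$$
\end{theorem}

\begin{proof}
\emph{The second inequality.} We may assume that $k$ is large. Let $N=\lfloor\sqrt k\rfloor$ and $m=N^{2/3}$. Let $g$ be the $\mathbb Z^2$-periodic solution of $-\Delta g=1-\sum_{z\in\mathbb Z^2}\delta_z$ with $\max g=0$. Near $z\in\mathbb Z^2$ it differs from $\frac1{2\pi}\log|x-z|$ by a smooth function. Hence, with $Q=(\frac12,N+\frac12)^2$, the set $\Om=Q\cap\{g>-m\}$ has $N^2$ holes.

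Let $U=(m+g)^+$. The maximum principle gives $u_\Om\le U\le m$. With $\zeta=\min\{1,\dist(\cdot,\partial Q)/\sqrt m\}$, we have $\zeta U\in H^1_0(\Om)$ and
\begin{align*}
T(\Om)&\ge\int_\Om\big(2\zeta U-|\nabla(\zeta U)|^2\big)=\int_Q\big((2\zeta-\zeta^2)U-U^2|\nabla\zeta|^2\big)\\
&\ge(m-C)N^2-8Nm^{3/2}.
\end{align*}
So $1-F(\Om)\le C/m+8\sqrt m/N\le Ck^{-1/3}$.

\emph{The first inequality.} Let $\Om\in\mathcal A_k$, with $u=u_\Om$ continuous on $\overline\Om$. Put $M=M(\Om)$, $v=M-u$ and $\delta=1-F(\Om)$, so that $\int_\Om v=\delta M|\Om|$.

Call a closed square $Q$ of side $r$ \emph{absorbing} if $3Q\setminus\Om$ has logarithmic capacity at least $r/8$, where $3Q$ is the concentric square of side $3r$. This holds if $3Q\setminus\Om$ has area at least $r^2/2$, or contains a continuum of diameter at least $r/2$, see \cite{Ra}. For an absorbing square, let $\omega$ be the capacitary potential of $3Q\setminus\Om$ in the concentric disk of radius $5r$. Then $\omega\ge c$ on $Q$. By the maximum principle, $u\le M(1-\omega)+25r^2/4$ in the part of $\Om$ inside the disk. So there is an absolute $c_1\in(0,1)$ such that
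\begin{equation}\label{absorb}
v\ge c_1M\ \text{ on }Q\cap\Om\qquad\text{if $Q$ is absorbing and }r\le c_1\sqrt M\,.
\end{equation}

First take a grid of squares of side $r=c_1\sqrt M$, and call a square \emph{heavy} if $|Q\cap\Om|>r^2/2$. The other squares and their neighbors are absorbing. If the heavy squares contain less than half of the area of $\Om$, then $\delta\ge c_1/2$. Otherwise their number $n$ is at least $|\Om|/(2r^2)$. They occupy at least $\sqrt n$ rows or at least $\sqrt n$ columns, and the last heavy square in each of these is absorbing. By \eqref{absorb}, $\delta M|\Om|\ge\sqrt n\,c_1Mr^2/2$. In both cases
\begin{equation}\label{d1}
\delta\ge c\min\big\{1,\sqrt{M/|\Om|}\,\big\}\,.
\end{equation}

Next take a grid of side $r=\min\{c_1\sqrt M,\sqrt{|\Om|/(18k)}\}$. At most $9k$ squares meet a hole of diameter less than $r$, and their total area is at most $|\Om|/2$. Any other square $Q$ is either absorbing or contained in $\Om$. In the latter case, $v\ge0$ and $\Delta v=1$ give $\int_Qv\ge cr^4$, by the mean value formula in the inscribed disk. So in either case $\int_{Q\cap\Om}v\ge cr^2|Q\cap\Om|$. Summing over these squares, we get
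\begin{equation}\label{d2}
\delta\ge c\min\big\{1,|\Om|/(kM)\big\}\,.
\end{equation}
By \eqref{d1} and \eqref{d2}, either $\delta\ge c$ or $\delta^3\ge c/k$.
\end{proof}

\section{The maximization of $G$ for convex sets}

It is proved in \cite{HLP} that $G$ has a maximizer among bounded convex sets.

\begin{theorem}\label{polygon}
Every maximizer of $G$ among bounded convex open subsets of $\re^2$ is a polygon.
\end{theorem}

Polygonal optimizers have been obtained from second variations for other functionals, see \cite{LNP}. We follow that general scheme, but we perturb the Riemann map instead of the boundary. No regularity of the maximizer is then needed.

\begin{proof}
Let $\Om$ be a maximizer, $x_0$ a maximum point of $u_\Om$, and $g$ the Green function of $\Om$ with pole $x_0$. Then $M:=M(\Om)=\int_\Om g$. Let $(\lambda_j,\varphi_j)$ be the Dirichlet eigenvalues and $L^2$-orthonormal eigenfunctions, with $\varphi_1>0$.

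Let $\Phi$ map the unit disk conformally onto $\Om$, with $\Phi(0)=x_0$. We use the following classical facts, see \cite{Pom}. There is a probability measure $\mu$ on the unit circle such that
\begin{equation}\label{SC}
\Phi'(z)=\Phi'(0)\exp\Big(-2\int\log(1-\bar\zeta z)\,\mathrm d\mu(\zeta)\Big).
\end{equation}
Conversely, for every probability measure, \eqref{SC} defines a conformal map onto a convex domain. If $\mu$ has finite support, \eqref{SC} is the Schwarz--Christoffel formula and $\Om$ is a polygon. Since $\Om$ is bounded and convex, $|\Phi'(z)|\le C(1-|z|)^{-a}$ for some $a<1$.

Let $\omega\in L^\infty(\mu)$ be real, with $\int\omega\,\mathrm d\mu=0$. For small $|t|$, the probability measure $(1+t\omega)\mu$ defines a map $\Phi_t$ onto a convex domain $D_t$, and
$$
|\Phi_t'|^2=|\Phi'|^2e^{th},\qquad h(z)=-4\int\log|1-\bar\zeta z|\,\omega(\zeta)\,\mathrm d\mu(\zeta)\,.
$$
As $|h|\le C\log\frac2{1-|z|}$, the set $D_t$ is bounded for small $|t|$. We regard $h$ as a harmonic function on $\Om$. Since $\dist(\Phi(z),\partial\Om)\le C(1-|z|)^{1-a}$, we have $e^{\tau|h|}\in L^2(\Om)$ for some $\tau>0$. Adding a constant to $h$ only rescales $D_t$, so we normalize $h$ by $\int_\Om hg=0$. Let $\mathcal V$ be the vector space of the functions $h$ obtained in this way.

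By conformal invariance,
$$
M(D_t)\ge\int_\Om g\,e^{th}\,,\qquad\frac1{\lambda_1(D_t)}=\max_{\psi\in H^1_0(\Om)\setminus\{0\}}\frac{\int_\Om e^{th}\psi^2}{\int_\Om|\nabla\psi|^2}\,.
$$
The last quantity is the largest eigenvalue of a compact self-adjoint operator on $H^1_0(\Om)$ which depends analytically on $t$. This eigenvalue is simple at $t=0$. With $h_j=\int_\Om h\varphi_1\varphi_j$, second order perturbation theory \cite{Ka} gives
$$
\log\frac{G(D_t)}{G(\Om)}\ge-th_1+\frac{t^2}2\Big(\frac1M\int_\Om h^2g-\sum_{j\ge2}\frac{\lambda_j+\lambda_1}{\lambda_j-\lambda_1}\,h_j^2\Big)+o(t^2)\,.
$$
The left-hand side is nonpositive for both signs of $t$. Therefore
\begin{equation}\label{second}
\int_\Om h^2g\le A\int_\Om h^2\varphi_1^2\quad\text{for all }h\in\mathcal V\,,\qquad A:=M\,\frac{\lambda_2+\lambda_1}{\lambda_2-\lambda_1}\,.
\end{equation}

The function $\log\varphi_1$ is concave \cite{BL} and tends to $-\infty$ at $\partial\Om$, so $|\nabla\log\varphi_1|\to\infty$ there. Hence
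$$
\Delta\big(\varphi_1^{3/2}\big)=\varphi_1^{3/2}\Big(\frac34|\nabla\log\varphi_1|^2-\frac32\lambda_1\Big)\ge0
$$
near $\partial\Om$, and the maximum principle gives $\varphi_1^{3/2}\le Cg$. So $A\varphi_1^2\le g/2$ outside a compact set $K\subset\Om$, and \eqref{second} yields
$$
\int_\Om h^2g\le C\int_Kh^2\qquad\text{for all }h\in\mathcal V\,.
$$
A sequence of harmonic functions which is bounded in $L^2(\Om,g\dx)$ has a subsequence converging uniformly on $K$. By the last inequality, the unit ball of $\mathcal V$ is then precompact in $L^2(\Om,g\dx)$. Thus $\mathcal V$ has finite dimension.

Finally, the map $\omega\mapsto h$ is injective, because a constant $h$ forces all Fourier coefficients of $\omega\mu$ to vanish. So $L^\infty(\mu)$ has finite dimension, which means that $\mu$ has finite support.
\end{proof}

Whether this polygon is the equilateral triangle remains open.

\end{document}
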